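\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\begin{document}

\title{Noise thresholds for semi-quantum private comparison\\ with a dishonest third party}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In semi-quantum private comparison, two classical users test whether their secrets are equal with the help of a quantum third party (TP). The users can only measure and prepare qubits in the computational basis, reflect them and reorder them. We ask how much noise this task tolerates when any one party, TP included, may cheat arbitrarily. For protocols in which the users eventually disclose their operations, we find a necessary and sufficient condition on the channels. It admits every amplitude damping, bit flip and phase flip channel that is not entanglement breaking, and depolarizing noise up to a bit error rate of $27.6\%$ in each pass. We then show that users who keep the order of their qubits secret tolerate $29.8\%$, which is more than the six-state protocol tolerates under any classical postprocessing. No protocol works at an error rate of $1/3$. Our protocols reveal only the result of the comparison and are secure against coherent attacks. Their cost is linear in the input length, with constants that are too large for practical use.
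\end{abstract}

\noindent\textbf{Keywords:} quantum private comparison, semi-quantum cryptography, dishonest third party, noise threshold, advantage distillation

\section{Introduction}

Deciding whether two secrets are equal, and learning nothing else, is one of the simplest problems of secure multiparty computation. It descends from Yao's millionaires' problem \cite{Yao}. Two parties cannot solve it with unconditional security even by quantum means \cite{Lo}, so protocols for quantum private comparison (QPC) employ a third party (TP). Thapliyal, Sharma and Pathak \cite{TSP} and Chou, Hwang and Gu \cite{CHG} proposed protocols in which only TP is quantum, while Alice and Bob are classical in the sense of Boyer et al.\ \cite{BKM,BGKM}. Many variants of this semi-quantum private comparison (SQPC) have followed, for example \cite{YY,YLC}.

Ref.\ \cite{TSP} also raised the question of noise. It computed the fidelity of the transmitted Bell states under amplitude damping (AD), bit flip (BF), phase flip (PF) and depolarizing (DC) channels. These fidelities do not tell us when a secure comparison is possible. In the protocols of \cite{TSP}, one flipped key bit can change the verdict. Moreover, TP learns the bitwise sum of the secrets and can announce a false result. Error correction has been added to QPC with quantum users \cite{SA}, but to our knowledge the noise threshold of SQPC has not been determined.

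The closest quantitative results concern key distribution. Krawec showed that two classical users can obtain a key through an untrusted server \cite{K15}. The tolerances reported for that protocol are $22.05\%$ for a semi-honest server and about $13\%$ for an adversarial one \cite{K16,IK}. If one of the two key holders is fully quantum, Amer and Krawec reach $17.8\%$ for independent forward and backward noise, and $26\%$ for certain correlated noise \cite{AK}. For two fully quantum users and a single pass, advantage distillation \cite{Maurer,GL} brings the six-state protocol to $(5-\sqrt5)/10\approx27.64\%$ \cite{Chau,BA}. Sun, Bhatti and Elkouss recently proved that no classical postprocessing does better \cite{SBE}. Mishra and Senthilkumar \cite{MS} and Shi et al.\ \cite{Shi} extended this converse to Bell-diagonal states, and Ref.\ \cite{Shi} shows that it survives quantum processing at one end.

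Here we obtain two results for classical users and an arbitrarily dishonest TP. First, we find the exact noise region of all protocols in which the users disclose their operations, as they do in \cite{TSP} (Theorem \ref{thm:exact}). For DC noise its boundary is $27.64\%$. Thus two classical users whose qubits cross the noise four times tolerate the same error rate per pass as two quantum users with one pass. Second, we exceed this boundary by encoding the key in the order of the reflected qubits (Theorem \ref{thm:order}).

The main obstacle is that a classical user cannot measure the Pauli operators $X$ and $Y$, and cannot trust TP to do so. We show that reordering lets her calibrate TP's devices up to an unknown invertible $2\times2$ matrix, and that no value of this matrix helps an attacker. The ambiguity is analogous to the gauge freedom of gate set tomography \cite{GST}. Reordering has been used in semi-quantum protocols before \cite{BGKM,Zou,CHT}. What we add is its use for calibration and for raising the threshold.

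Section \ref{sec:prot} describes the protocols, and Section \ref{sec:sec} analyzes their security and cost. Section \ref{sec:noise} derives the thresholds and the impossibility results. Section \ref{sec:conc} concludes.

\section{Protocols for private comparison}\label{sec:prot}

\subsection{Setting}

Alice and Bob hold $n$-bit strings $M_A$ and $M_B$. Each is joined to TP by a quantum line. All three have an authenticated public broadcast channel, and they share no other resource.

A classical user may measure an incoming qubit in the computational basis, or fill an outgoing slot with a fresh computational basis state. She may also forward an incoming qubit untouched to an outgoing slot of her choice, which we call a \emph{wire}. Her \emph{routing} says which qubits she measured and which wires she used, but does not include the bit values. A protocol has \emph{disclosed routing} if each user publishes her whole routing before she stops. As usual, every slot carries one qubit.

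In an honest run, each qubit on Alice's line passes independently through a known channel $\cN_A$ in either direction, and likewise for Bob with $\cN_B$. We consider channels that have real Kraus operators, each of them diagonal or antidiagonal. This class contains AD and all Pauli channels. Its members act as
\begin{equation}\label{eq:class}
\cN(\proj a)=\sum_b t_{ab}\proj b,\qquad
\cN(\ket0\bra1)=c_0\ket0\bra1+c_1\ket1\bra0 .
\end{equation}
The Cauchy--Schwarz inequality gives $c_0^2\le t_{00}t_{11}$ and $c_1^2\le t_{01}t_{10}$.

An adversary corrupts at most one of the three parties and controls both quantum lines, from which it may remove the noise. A protocol is \emph{$\varepsilon$-secure} if two conditions hold.
\begin{enumerate}
\item In an honest run, both users output the bit $[M_A=M_B]$ except with probability $\varepsilon$.
\item Every adversary has a simulator that supplies the input of the corrupted user (if any), learns only the equality bit, and decides for each honest user whether she receives that bit or aborts. For all inputs and side information, the joint state of the honest outputs and the adversary's view is within trace distance $\varepsilon$ of the simulated one.
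\end{enumerate}

\subsection{Key generation with a measuring or a reordering cell}

After treating a batch of qubits, a user holds a \emph{record}, which consists of her routing and the bits she measured and prepared. Its Kraus operator $K$ is a real matrix. It has a factor $\bra a$ for each measured qubit, $\ket b$ for each fresh qubit, and the identity for each wire. We write $\ket K=\sum_u\ket u\otimes K\ket u$, so that $\langle K|K'\rangle=\Tr K^\dagger K'$.

A \emph{cell} of size $k$ is a pair of records $K_0,K_1$ on $k$ incoming and $k$ outgoing slots. Our two protocols differ only in the cell.
\begin{description}
\item[Measuring cell:] $k=1$ and $K_x=\proj x$. The user measures and resends.
\item[Reordering cell:] $k$ is even, $K_0=I$, and $K_1=V$ is the cyclic shift of the $k$ qubits. The user reflects all qubits, in one of two orders.
\end{description}
Each user has her own cell and integers $r,m$, with $m$ odd. One \emph{symbol} $x\in\{0,1\}$ occupies $2r$ cells and stands for $\hat K_x=K_x^{\otimes r}\otimes K_{1-x}^{\otimes r}$. A user's \emph{block} consists of $m$ symbols. For a string $z\in\{0,1\}^{m_A+m_B}$ that covers both blocks, let $\hat K_z=\bigotimes_j\hat K_{z_j}$. For $s\in\{0,1\}^{m_A+m_B}$ define
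\begin{equation}\label{eq:T}
T_s\ \propto\sum_{z\text{ of even weight}}(-1)^{s\cdot z}\hat K_z ,
\end{equation}
with a factor that is independent of $s$ and makes $\langle T_s|T_s\rangle\le1$. This is the structure of Shor's code \cite{Shor} and of the B and P steps of \cite{GL,Chau}. The repetition within a symbol suppresses bit errors, and the parity over symbols suppresses phase errors.

A \emph{unit} consists of one block and two reference slots in each direction, for each user. A \emph{frame} consists of $L$ units, and there are $N$ frames. The parameters $r,m,L$ and a tolerance $\delta$ are fixed in Section \ref{sec:sec}.

\begin{description}
\item[KG1:] In each unit, TP fills the blocks with halves of Bell pairs $(\ket{00}+\ket{11})/\sqrt2$ and keeps the other halves. He fills each user's two reference slots with the $+1$ eigenstates of $X$ and $Y$.
\item[KG2:] Each user treats her part of a frame as one batch. She draws the routing and the fresh bits uniformly from all possibilities, independently for each frame. Wires may join different units of a frame.
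\item[KG3:] In each unit, TP measures each user's two returned reference slots in the $X$ and the $Y$ basis, respectively. He draws $s$ uniformly. On the kept halves and the returned blocks he applies the two-outcome measurement with effect $\proj{T_s}$, called success. He announces $s$ and all outcomes.
\item[KG4:] After all announcements, Alice publicly marks each frame as a test frame or a key frame by a fair coin. The users publish their records of the test frames. For each value of the two records and the announcements, they compute the fraction of the $N$ frames that are test frames with this value. They abort if some fraction differs from its honest expectation by more than $\delta$.
\item[KG5:] In each key frame, Alice publicly chooses a random unit. Each user says whether her record equals $\hat K_x$ on that unit's block, for some $x\in\{0,1\}^m$, and has no wires elsewhere. The frame is \emph{kept} if both say yes and TP announced success for that unit. A user's raw bit is then the parity of her $x$. The records of all other frames are published.
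\item[KG6:] Let $N'$ frames be kept, and let $\pi$ be the honest probability of keeping a frame. The users abort if $N'<\pi N/2$. Alice announces a random two-universal hash function with $\lceil N'/3\rceil$ output bits, together with its value on her raw string. Bob looks for strings with this value within Hamming distance $N'/20$ of his own, and aborts unless there is exactly one. Both compress the common string to $\lfloor\pi N/6\rfloor$ bits with a second such function.
\end{description}
With the measuring cell, a kept frame has no wires, so the routing is disclosed. With the reordering cell, the routing of a kept frame is the secret.

\subsection{The comparison}

Pad the inputs to $\ell=n+\lceil\log_2(1/\varepsilon)\rceil+2$ bits and regard them as elements of $\mathbb F=\mathbb F_{2^\ell}$. A corrupted user may submit any element of $\mathbb F$. Once pairwise keys exist, the general protocol of Rabin and Ben-Or \cite{RB} could be used. The following one is shorter and has linear cost. It combines private simultaneous messages \cite{FKN} with conditional disclosure of secrets \cite{GIKM}.

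\begin{description}
\item[PC1:] Alice and Bob generate a key by KG1--KG6. Each of them also generates a key with TP. For this, TP plays the second user as well, simulating a copy of the first user's line in his laboratory. The latter two keys serve as one-time pads for all private messages below.
\item[PC2:] From their common key, the users read $\gamma,\alpha,\tau_0,\tau_1\in\mathbb F$ and $\mathbf w\in\mathbb F^3$, replacing $\gamma=0$ by $1$. Put $\mathbf g=(\gamma,\gamma\tau_0,\alpha)$. Privately, Alice sends $\mathbf a=M_A\mathbf g+\mathbf w+(0,0,\tau_1)$ to TP, and Bob sends $\mathbf b=M_B\mathbf g+\mathbf w$.
\item[PC3:] TP computes $\mathbf d=\mathbf a-\mathbf b$. If $d_1=0$, he sets $o=1$ and $\theta=d_3$. Otherwise he sets $o=0$ and $\theta=d_2/d_1$. He announces $o$, splits $\theta=\theta_A+\theta_B$ at random, and privately sends each user her share.
\item[PC4:] After the shares have been sent, both users announce $\tau_o$. TP aborts unless both announcements equal $\theta$.
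\item[PC5:] The users announce their shares. Each outputs $o$ if the shares sum to $\tau_o$, and aborts otherwise.
\end{description}

\section{Security and efficiency of the protocols}\label{sec:sec}

Let $G$ be an invertible real $2\times2$ matrix. We use the same letter for the linear map on qubit operators that fixes $I$ and $Z$ and applies $G$ to the coefficients of $(X,Y)$. For every record $K$, the map $\rho\mapsto K\rho K^\dagger$ commutes with the application of $G$ to all qubits. Hence the users cannot distinguish the honest line from one with forward map $G\circ\cN$ and backward map $\cN\circ G^{-1}$. For a cell, define
\begin{equation}\label{eq:Gamma}
\Gamma^{xx'}_{zz'}(G)=\sum_{F,B}\Tr(K_z^\dagger BK_xF)\,\overline{\Tr(K_{z'}^\dagger BK_{x'}F)} .
\end{equation}
Here $F$ and $B$ run over the Kraus operators of $(G\circ\cN)^{\otimes k}$ and $(\cN\circ G^{-1})^{\otimes k}$. If these maps are not completely positive, the terms carry real signed weights. By the commutation just noted, the entries with $x=x'$ do not depend on $G$. Put
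\begin{equation}\label{eq:PQC}
P=\Gamma^{00}_{00}\Gamma^{11}_{11},\qquad Q=\Gamma^{11}_{00}\Gamma^{00}_{11},\qquad
C=\inf_G\max\left\{|\Gamma^{01}_{01}(G)|^2,\ |\Gamma^{10}_{01}(G)|^2\right\}.
\end{equation}
We call the cell \emph{good} for the line if $C^2>PQ$.

\begin{theorem}\label{thm:sec}
Suppose that each line has $|c_0|\ne|c_1|$ and a good cell. Then $r,m,L,\delta$ can be chosen, depending only on the lines and the cells, so that the protocol is $\varepsilon$-secure for some $N=O(n+\log(1/\varepsilon))$.
\end{theorem}

The Cauchy--Schwarz inequality at $G=I$ gives $C\le\max\{P,Q\}$. If $Q>P$, the user exchanges the names of her two records, while TP keeps his names in \eqref{eq:T}. This exchanges $P$ and $Q$ and preserves $C$. We may therefore assume $Q<C\le P$. For each user, choose $r$ with $50(PQ/C^2)^r\le1/100$, and let $m$ be the least odd integer that is at least $48(P/C)^{2r}$.

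Until Section \ref{sec:cmp}, both users are honest and everything else belongs to the adversary.

\subsection{A description of arbitrary attacks}

We pass to an entanglement-based picture, as is done for another mediated protocol in \cite{GK}. In each frame, let a user apply the isometry proportional to $\sum_i\ket i\otimes K_i$, where $i$ runs over her records, and keep the register $\ket i$. Measuring this register reproduces the real protocol.

Purify the adversary. Its final vector is linear in each of the operators $K_i$ that were applied, however it correlates the frames. So every record register is supported on the subspace of vectors $\sum_i\langle K_i|y\rangle\ket i$, with $\ket y$ arbitrary. Let $\mathcal S_L$ be the compact convex set of states of one frame's two record registers and its classical announcement $a$ that have this support. Each member has matrix elements proportional to
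\begin{equation}\label{eq:omega}
\bra{K_i\otimes K_j}\,\omega(a)\,\ket{K_{i'}\otimes K_{j'}}
\end{equation}
for some positive operators $\omega(a)$ on the incoming and outgoing slots. We normalize $\omega=\bigoplus_a\omega(a)$ to be a state. The \emph{statistics} of $\omega$ are the diagonal elements in \eqref{eq:omega}. The vectors $\ket K$ of the records without wires form an orthonormal basis. Summing over such records on a set of slots therefore takes the partial trace over those slots. In particular, the normalization is fixed by the statistics.

Suppose that TP prepares $\rho$ and measures with effects $E_a$, and that the lines act by $\mathcal F$ forward and $\mathcal B$ backward. Then
\[
\bra K\omega(a)\ket{K'}\propto\Tr\big[E_a\,\mathcal B\big(K\mathcal F(\rho)K'^\dagger\big)\big].
\]
Let $\sigma^\circ$ be this operator for one honest unit, so that an honest frame has $\omega=(\sigma^\circ)^{\otimes L}$. Let $\sigma_{G_A,G_B}$ be the operator obtained when the two lines are modified by $G_A$ and $G_B$ as above.

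In a kept frame, a user's register factors into the $m$ symbol qubits $\ket x$ and her remaining bits. On the symbol qubits define
\[
\bar Z=\prod_jZ_j,\qquad \bar X=\operatorname{sgn}\sum_j(-1)^{s_j}X_j .
\]
Since $m$ is odd, these are anticommuting involutions, so they define a qubit. Measuring $\bar Z$ gives the raw bit. A \emph{bit error} is the event $\bar Z_A\ne\bar Z_B$, and a \emph{phase error} is the event $\bar X_A\ne\bar X_B$. Their probabilities depend only on the marginal of $\omega$ on the chosen unit.

\begin{lemma}\label{lem:block}
If the chosen unit is in a state of the form $\sigma_{G_A,G_B}$, then a kept frame has a bit error with probability at most $1/50$, and a phase error with probability less than $1/100$.
\end{lemma}

\begin{proof}
For one symbol, the analogue of \eqref{eq:Gamma} is
$\hat\Gamma^{xx'}_{zz'}=(\Gamma^{xx'}_{zz'}\Gamma^{\bar x\bar x'}_{\bar z\bar z'})^r$, where a bar on a bit denotes its complement. Given $s$ and success, the symbol qubits have matrix elements proportional to
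\[
\sum_{z,z'\text{ even}}(-1)^{s\cdot(z+z')}\prod_j\hat\Gamma^{x_jx_j'}_{z_jz_j'} .
\]
Apply $\bigotimes_jZ_j^{s_j}$, which removes the signs from $\bar X$, and average over $s$. This deletes every entry of $\hat\Gamma$ for which $x+x'+z+z'$ is odd. The remaining entries are $P^r$, $Q^r$, $|\Gamma^{01}_{01}|^{2r}$ and $|\Gamma^{10}_{01}|^{2r}$, each occurring twice. Thus the state is
\[
\Big(\bigotimes_j\Lambda_j\Big)(\proj\Psi),\qquad \ket\Psi\propto\sum_{z\text{ even}}\ket z\propto\ket{+\dots+}+\ket{-\dots-} .
\]
Each $\Lambda_j$ is trace preserving and diagonal in the Pauli basis. It flips a computational basis state with probability $\beta$ and multiplies $X$ by $\eta$, where
\[
\beta=\frac{Q^r}{P^r+Q^r},\qquad
\eta=\frac{|\Gamma^{01}_{01}|^{2r}+|\Gamma^{10}_{01}|^{2r}}{P^r+Q^r}\ge\frac12\Big(\frac CP\Big)^r .
\]
The total weight before normalization is positive, so $\pi>0$.

A bit error needs at least one flip, and $m\beta\le50(PQ/C^2)^r\le1/100$ for each user.

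The expectation of a product of $X_j$ over a set is zero if the set has odd size, and is $\prod_j\eta_j$ if it has even size. Taking two symbols of one user shows that $\eta\le1$. Hence the $X$ outcomes are distributed as a common uniform sign multiplied by independent signs with means $\eta_j$. By Hoeffding's inequality, a user's majority differs from the common sign with probability at most $\exp(-m\eta^2/2)\le e^{-6}$. Finally, $2e^{-6}<1/100$.
\end{proof}

\subsection{Calibration by reordering}

\begin{lemma}\label{lem:cal}
Let $\sigma$ be a state of one unit such that $\sigma^{\otimes j}$ has the honest statistics for frames of every size $j$. Then $\sigma=\sigma_{G_A,G_B}$ for some invertible real $G_A,G_B$.
\end{lemma}

\begin{proof}
The operator $\proj K$ of a record is a tensor product. It has a factor $\proj0$ or $\proj1$ on each measured or freshly filled slot, and on each wire the factor
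\[
\proj I=\tfrac12(I\otimes I+Z\otimes Z+u\cdot v).
\]
Here $u=(X,Y)^{\sf T}$ acts on the incoming slot and $v=(X,-Y)^{\sf T}$ on the outgoing slot. The statistics therefore determine the expectation of every product, on disjoint slots, of operators $Z$ and of operators $u\cdot v$ joining two slots of the same user. The product may also be multiplied by any function of the announcements.

Fix a user. Let $R$ be the matrix whose $b$th column is $\langle u\rangle_\sigma$ on her $b$th incoming reference slot. Let $S$ be the matrix whose $a$th column is $\langle\chi_av\rangle_\sigma$ on her $a$th outgoing reference slot, where $\chi_a=\pm1$ is the outcome announced for that slot. The honest values are
\[
R^\circ=S^\circ=\operatorname{diag}(c_0+c_1,\ c_0-c_1),
\]
which is invertible. Wires between the reference slots of two different units give $S^{\sf T}R=S^{\circ\sf T}R^\circ$. So $G=R(R^\circ)^{-1}$ is invertible, and $S^{\sf T}=S^{\circ\sf T}G^{-1}$.

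Now consider any slots of the first unit. Wire one of its incoming slots to the $a$th outgoing reference slot of a fresh unit, and weight the result by $\chi_a$. The units are independent, so this inserts the $a$th component of $S^{\sf T}u=S^{\circ\sf T}G^{-1}u$ into the expectation. Similarly, a wire from the $b$th incoming reference slot of a fresh unit to an outgoing slot of the first unit inserts the $b$th component of $R^{\sf T}v=R^{\circ\sf T}G^{\sf T}v$. We may do this for any number of slots of both users at once, with a different fresh unit for each.

Compare with $\sigma^\circ$ and cancel $R^\circ$ and $S^\circ$. For each announcement, all joint moments of $I,Z,G^{-1}u,G^{\sf T}v$ in $\sigma$ equal those of $I,Z,u,v$ in $\sigma^\circ$. These moments determine $\sigma$. They are the moments obtained by applying $G$ after the forward channel and $G^{-1}$ before the backward channel.
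\end{proof}

The adversary need not make the units independent. The next lemma removes that assumption.

\begin{lemma}\label{lem:frame}
There is an $L$ such that, for every state in $\mathcal S_L$ with exactly the honest statistics, a kept frame has a phase error with probability less than $1/50$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample $\omega_L$ for every $L$. Permuting the units permutes the records and preserves the honest statistics, and the unit in KG5 is chosen uniformly. So we may take $\omega_L$ to be permutation invariant. Along a subsequence, its marginals on $j$ units converge for every $j$. The limits are permutation invariant, are marginals of one another, and have the honest statistics. By the quantum de Finetti theorem \cite{CFS}, they equal $\int\sigma^{\otimes j}\,d\nu(\sigma)$ for a single probability measure $\nu$.

Let $O$ be the operator of one pair of records and one announcement on $j$ units. Then $O\otimes O$ is such an operator on $2j$ units. Hence $f(\sigma)=\Tr O\sigma^{\otimes j}$ satisfies
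\[
\int f\,d\nu=f(\sigma^\circ),\qquad\int f^2\,d\nu=f(\sigma^\circ)^2 .
\]
Its variance is zero, so $f(\sigma)=f(\sigma^\circ)$ almost surely. There are countably many $O$, so Lemma \ref{lem:cal} applies to almost every $\sigma$.

The conditional phase error probability is a ratio of two linear functions of the one-unit marginal. The denominator has its positive honest value for every $\omega_L$ and for almost every $\sigma$. By Lemma \ref{lem:block}, the ratio is at most $1/100$ in the limit. This contradicts the assumption that it is at least $1/50$ for every $L$.
\end{proof}

\subsection{Security of the key against coherent attacks}

Fix $L$ from Lemma \ref{lem:frame}. Since $\mathcal S_L$ is compact, the following holds for all sufficiently small $\delta$. If the test probabilities of a state in $\mathcal S_L$ are within $2\delta$ of the honest ones, then its conditional phase error probability is at most $1/40$. Fix such a $\delta\le\pi/100$.

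Imagine measuring the frames one after another, with $\bar X$ in place of $\bar Z$ in the kept frames. The outcome for a frame is a test value, ``discarded'', ``kept with a phase error'' or ``kept without one''. Given the earlier outcomes, the next frame is in a state of $\mathcal S_L$, because conditioning preserves the support. The average $\bar\rho$ of these $N$ conditional states is in $\mathcal S_L$ too. By Azuma's inequality, used as in \cite{Boileau}, every outcome frequency is within $\delta$ of its probability under $\bar\rho$, except with probability $\xi=2^{-\Omega(N)}$.

Suppose that this is the case, that KG4 passes and that $N'\ge\pi N/2$. Then $\bar\rho$ is within $2\delta$ of the honest test probabilities, and the number of phase errors is at most
\[
\frac{N'+2\delta N}{40}+\delta N\le\frac{N'}{20}.
\]
Project the non-aborted state onto at most $N'/20$ phase errors. By the gentle measurement lemma, this changes it by at most $2\sqrt\xi$ in trace norm.

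Now condition on the public data. Given Bob's $\bar X$ outcomes, Alice's take at most $2^{N'h(1/20)}$ values, where $h$ is the binary entropy and $h(1/20)<0.29$. The uncertainty relation for $N'$ qubits \cite{TR} states that $H_{\min}(\bar Z_A|E)+H_{\max}(\bar X_A|B)\ge N'$. So Alice's raw string has min-entropy at least $0.71N'$ given the adversary's system $E$. Step KG6 reveals at most $N'/3+2$ bits, counting Bob's decision, and the final key has at most $N'/3$ bits. By the leftover hash lemma \cite{Renner}, the key is $2^{-\Omega(N)}$-close to one that is uniform and independent of the adversary whenever the users accept.

Bob's candidate strings are fixed before the first hash function is drawn. He therefore accepts a wrong string with probability at most $2^{(0.29-1/3)N'}$. In an honest run, the frames are independent and the bit error rate is at most $1/50$, so an abort has probability $2^{-\Omega(N)}$. The same argument covers the key between an honest user and an honest TP.

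\subsection{Security of the comparison, and its cost}\label{sec:cmp}

Choose $N=O(\ell)$ large enough to supply the keys, with total error at most $\varepsilon/2$. Replace each key between two honest parties by an ideal one. Step PC1 does not use the inputs, so a simulator can run it for the honest parties. In an honest run, $\mathbf d=(M_A-M_B)\mathbf g+(0,0,\tau_1)$, so $o$ is correct and $\theta=\tau_o$.

\emph{Dishonest TP.} Up to an error $2^{-\ell}$, $\gamma$ is uniform among the nonzero elements. The vector $\mathbf b$ is uniform and independent of $(\mathbf d,\tau_0,\tau_1)$. For equal inputs, $\mathbf d=(0,0,\tau_1)$, which is independent of $\tau_0$. For unequal inputs, $\mathbf d=(d_1,d_1\tau_0,d_3)$, where $d_1\ne0$ and $d_3$ are uniform and independent of each other and of $(\tau_0,\tau_1)$. So the simulator may run the users on any inputs with the right equality bit. To have the wrong bit accepted, TP must send shares of an element $\tau_o$ that is still independent of his view. He succeeds with probability $2^{-\ell}$.

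\emph{Dishonest Alice.} The ciphertexts between Bob and TP are uniform. The simulator knows Bob's version of the common key. Since $\gamma\ne0$, it can write Alice's message uniquely as
\[
\mathbf a=M\mathbf g+\mathbf w+(0,y_2,\tau_1+y_3),
\]
and it submits $M$. Then $o=[M=M_B]$. If $o=1$, then $\theta=\tau_1+y_3$. If $o=0$, then $\theta=\tau_0+y_2/d_1$. So whether $\theta=\tau_o$ depends only on $o,y_2,y_3$. The share $\theta_A$ is uniform, and $\theta_B$ is revealed only when it equals $\tau_o-\theta_A$. The simulator can therefore produce Alice's whole view and Bob's decision.

A dishonest Bob is treated in the same way. An outsider sees only uniform ciphertexts, $o$, $\tau_o$ and random shares of $\tau_o$. This proves Theorem \ref{thm:sec}. \qed

Each frame has constant size, and Toeplitz hash functions have descriptions of linear length. The protocol thus uses $O(n+\log(1/\varepsilon))$ qubits and classical bits. The hidden constant is very large, because few frames are kept, and we obtained $L$ and $\delta$ by compactness. We claim no gain in qubit efficiency over \cite{TSP}.

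\section{Tolerance to different noise models}\label{sec:noise}

\subsection{The exact region for disclosed routing}

\begin{theorem}\label{thm:exact}
Let $\cN_A$ and $\cN_B$ be in the class \eqref{eq:class}. If both satisfy
\begin{equation}\label{eq:crit}
\max\{c_0^4,c_1^4\}>t_{00}t_{01}t_{10}t_{11},
\end{equation}
then for all $n$ and $\varepsilon>0$ there is an $\varepsilon$-secure SQPC protocol with disclosed routing that uses $O(n+\log(1/\varepsilon))$ qubits. If one of them violates \eqref{eq:crit}, then no protocol with disclosed routing is $1/6$-secure, even for $n=1$. This holds for any number of qubits and rounds and any operations of TP.
\end{theorem}

\begin{proof}[Proof of sufficiency]
We have $c_0^2c_1^2\le t_{00}t_{01}t_{10}t_{11}$, so \eqref{eq:crit} implies $|c_0|\ne|c_1|$. For the measuring cell, $\Gamma^{xx}_{zz}=t_{zx}t_{xz}$. Hence $P=(t_{00}t_{11})^2$ and $Q=(t_{01}t_{10})^2$.

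Write $G(\ket0\bra1)=g\ket0\bra1+g'\ket1\bra0$ with complex $g,g'$, and let $\Delta=|g|^2-|g'|^2=\det G$. Then $G^{-1}(\ket0\bra1)=(\bar g\ket0\bra1-g'\ket1\bra0)/\Delta$. Each entry of $\Gamma$ is the product of one matrix element of the forward map and one of the backward map:
\[
\Gamma^{01}_{01}=\frac{(c_0g+c_1\bar g')(c_0\bar g-c_1g')}{\Delta},\qquad
\Gamma^{10}_{01}=\frac{(c_0g'+c_1\bar g)(c_1g-c_0\bar g')}{\Delta}.
\]
With $y=|g|^2/\Delta$, their real parts are $yc_0^2+(1-y)c_1^2$ and $yc_1^2+(1-y)c_0^2$. Either $y\ge1$ or $y\le0$, so the larger real part is at least $\max\{c_0^2,c_1^2\}$. Thus $C\ge\max\{c_0^4,c_1^4\}$, and \eqref{eq:crit} gives $C^2>PQ$. Theorem \ref{thm:sec} applies.
\end{proof}

Necessity is proved in Section \ref{sec:conv}. Table \ref{tab} evaluates \eqref{eq:crit} for the four models of \cite{TSP}. For DC noise, each nontrivial Pauli error has probability $p/3$, and the bit error rate of one pass is $q=2p/3$. The condition becomes $(1-2q)^2>q(1-q)$, that is, $q<(5-\sqrt5)/10$. At this boundary, the two halves of a Bell pair sent to Alice and Bob give different bits with probability $2q(1-q)=40\%$.

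\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Noise & $\max\{|c_0|,|c_1|\}$ & $t_{01}t_{10}$ & Condition \eqref{eq:crit} & Entanglement breaking\\
\hline
AD & $\sqrt{1-p}$ & $0$ & $p<1$ & $p=1$\\
BF & $\max\{p,1-p\}$ & $p^2$ & $p\ne1/2$ & $p=1/2$\\
PF & $|1-2p|$ & $0$ & $p\ne1/2$ & $p=1/2$\\
DC & $|1-4p/3|$ & $(2p/3)^2$ & $p<\frac34(1-1/\sqrt5)\approx0.4146$ & $p\ge1/2$\\
\hline
\end{tabular}
\caption{The exact condition on each line for SQPC with disclosed routing. The two lines may have different noise models.}\label{tab}
\end{table}

\subsection{A higher threshold with secret order}

\begin{theorem}\label{thm:order}
Suppose that each line is depolarizing, with a parameter $p$ that satisfies
\begin{equation}\label{eq:order}
4(1-p)^4>(1-p)^2+p^2/3 .
\end{equation}
Then, with reordering cells of sufficiently large constant size, the protocol is $\varepsilon$-secure and uses $O(n+\log(1/\varepsilon))$ qubits. Condition \eqref{eq:order} holds for all $p\le0.447$, that is, for bit error rates $q\le29.8\%$.
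\end{theorem}

\begin{proof}
Condition \eqref{eq:order} implies $p<1/2$. So $\lambda=1-4p/3$ is positive, with $c_0=\lambda$ and $c_1=0$.

First let $G=\operatorname{diag}(g_1,g_2)$ with $g_1,g_2>0$. The forward and backward maps are then Pauli maps with real weights $f_\mu$ and $b_\mu$, for $\mu=0,\dots,3$. For Pauli strings $F$ and $B$, the trace $\Tr(BF)$ equals $2^k$ if $B=F$ and vanishes otherwise. Likewise, $\Tr(V^\dagger BVF)$ equals $2^k$ if $F$ is the cyclic shift of $B$ and vanishes otherwise. Both are nonzero only if $B=F$ is a constant string. Since $k$ is even,
\[
\Gamma^{01}_{01}(G)=4^k\sum_\mu(f_\mu b_\mu)^k\ge(4f_0b_0)^k .
\]
By the Cauchy--Schwarz inequality,
\[
f_0b_0=\frac{(1+\lambda+\lambda g_1+\lambda g_2)(1+\lambda+\lambda/g_1+\lambda/g_2)}{16}\ge\Big(\frac{1+3\lambda}4\Big)^2=(1-p)^2 .
\]

Any $G$ with $\det G>0$ is such a diagonal matrix between two rotations. A rotation is conjugation by some $U=e^{i\varphi Z}$. It commutes with the depolarizing channel, and $U^{\otimes k}$ commutes with $I$ and $V$. The rotations therefore cancel in every trace in \eqref{eq:Gamma}, and the same bound holds.

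If $\det G<0$, write $G=\mathsf T\circ G'$, where $\mathsf T$ is transposition and $\det G'>0$. For real records, $(K_x\rho^{\sf T}K_{x'}^\dagger)^{\sf T}=K_{x'}\rho K_x^\dagger$. Hence $\Gamma^{10}_{01}(G)=\Gamma^{01}_{01}(G')$. In all cases we conclude that
\[
C\ge\big(4(1-p)^2\big)^{2k}.
\]

We evaluate $P$ and $Q$ at $G=I$. The traces above give
\[
\Gamma^{00}_{00}=\Gamma^{11}_{11}=4^k\big((1-p)^2+p^2/3\big)^k .
\]
The traces $\Tr(BVF)$ and $\Tr(V^\dagger BF)$ each reduce to the trace of a product of Pauli matrices on a single qubit, because $V$ is one cycle. Their moduli are at most $2$, so $Q\le16$. Therefore $C^2>PQ$ as soon as
\[
\left(\frac{4(1-p)^4}{(1-p)^2+p^2/3}\right)^{2k}>16 .
\]
By \eqref{eq:order}, this holds for large even $k$, and Theorem \ref{thm:sec} applies. The ratio in parentheses decreases with $p$. At $p=0.447$, its numerator exceeds $0.374$ and its denominator is below $0.373$.
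\end{proof}

Theorem \ref{thm:order} is consistent with the converses of \cite{SBE,MS,Shi}. Those concern keys computed from measurement outcomes in disclosed bases, whereas here the key qubits are never measured by the users. Together with Theorem \ref{thm:exact}, it shows that for $27.64\%\le q\le29.8\%$ SQPC is possible, but only if some of the routing stays secret.

\subsection{Limits on all protocols}\label{sec:conv}

We use the comparison between pure states and erasures due to Shi et al.\ \cite{Shi}. We include a short proof, whose operator construction is related to those of \cite{SBE,MS}. These works treat measured copies of a fixed state. We apply the comparison to a two-way network in which TP may act collectively and adaptively.

\begin{lemma}\label{lem:erase}
Let $U$ and a bit $x$ be classical variables, correlated with a quantum system $R$. Prepare $E$ in the state $\ket{\phi_x}$, where $|\langle\phi_0|\phi_1\rangle|^2\le\zeta\le1$. Let $J$ be $x$ erased with probability $\zeta$. Then $I(U;ER)\ge I(U;JR)$.
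\end{lemma}

\begin{proof}
More erasure only lowers $I(U;JR)$, so assume that the squared overlap equals $\zeta$. Each mutual information is an average of relative entropies between a conditional state and the average state. Kosaki's formula \cite{Kosaki} reads
\[
D(\rho\|\sigma)=\int_0^\infty\Big(\frac1{1+\kappa}-m_\kappa\Big)\frac{d\kappa}\kappa,\qquad
m_\kappa=\min_H\Big\{\Tr\rho(1-H)^\dagger(1-H)+\frac1\kappa\Tr\sigma HH^\dagger\Big\}.
\]
On $JR$, the minimizer may be taken block diagonal, with blocks $H_0,H_1,H_?$. Put $\Pi_x=\proj{\phi_x}$, and on $ER$ use
\[
H=1\otimes H_?+(1-\Pi_1)\otimes(H_0-H_?)+(1-\Pi_0)\otimes(H_1-H_?).
\]
Then $H\ket{\phi_x}=\Pi_{\bar x}\ket{\phi_x}\otimes H_?+(1-\Pi_{\bar x})\ket{\phi_x}\otimes H_x$. The two vectors on $E$ are orthogonal, with squared norms $\zeta$ and $1-\zeta$. The same identity holds for $H^\dagger$ and for $1-H$, with the corresponding blocks. So $H$ attains on $ER$ the value of the minimum on $JR$. Hence $m_\kappa$ is no larger on $ER$, and the relative entropy is no smaller.
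\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:exact}]
Suppose that $\cN_A$ violates \eqref{eq:crit}, and that a protocol for $n=1$ is $\varepsilon$-secure with $\varepsilon\le1/6$. Let TP run his honest program and generate the noise himself. On Alice's line he uses the dilation
\[
\ket a\mapsto\sum_b\sqrt{t_{ab}}\,\ket b\ket{a\oplus b}\ket{\phi_{ab}} .
\]
He measures the flag $f=a\oplus b$ and stores $\ket{\phi_{ab}}$. The users' outputs are distributed as in an honest run.

Put $w_0=\sqrt{t_{00}t_{11}}$ and $w_1=\sqrt{t_{01}t_{10}}$. The two states that belong to flag $f$ have squared overlap $c_f^2/w_f^2$. Let $\zeta_f=\min\{1,w_{\bar f}/w_f\}$. If $w_f=0$, at most one such state occurs, and we take $\zeta_f=1$. The violation of \eqref{eq:crit} says that $c_f^2\le w_0w_1$, so $\zeta_f$ is at least the squared overlap. Also $\zeta_0w_0=\zeta_1w_1$.

Let $W$ consist of the public transcript, which includes the routing, and Alice's output. Fix $W$. Consider the passes on Alice's line that end in her measurement or begin with her preparation. In the $j$th such pass, let $x_j$ be the bit at her end. Because the flag is measured, the bit $y_j$ at TP's end is classical too. The joint probability has the form
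\begin{equation}\label{eq:fact}
\Pr[W,x,y\mid M_A,M_B]=\mathsf A_{M_A}(W,x)\ \mathsf B_{M_B}(W,y)\prod_jt^{(j)}(x_j,y_j).
\end{equation}
Here $t^{(j)}$ is the transition probability in the direction of the pass. The factor $\mathsf A$ is the probability that Alice's classical program makes the recorded choices, given the messages and bits it receives. The factor $\mathsf B$ is the weight of everything else: TP, Bob, Bob's line, and the qubits that travel along Alice's wires. The wires are fixed by $W$, so $\mathsf B$ does not depend on $M_A$ or $x$. This is where disclosure is used.

Define $J_j=(x_j,y_j)$ with probability $1-\zeta_{x_j\oplus y_j}$, and $J_j={?}$ otherwise. For every value of $J_j$, the $2\times2$ matrix $t^{(j)}(x_j,y_j)\Pr[J_j|x_j,y_j]$ has rank at most one. Indeed, for the value $?$ its determinant is $\zeta_0^2w_0^2-\zeta_1^2w_1^2=0$, and otherwise it has at most one nonzero entry. Summing \eqref{eq:fact} over $x$ and $y$ shows that the distribution $p_{M_AM_B}$ of $(W,J)$ is a function of $(M_A,W,J)$ times a function of $(M_B,W,J)$. Hence
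\begin{equation}\label{eq:cut}
p_{00}\,p_{11}=p_{01}\,p_{10}.
\end{equation}
Sum over the values of $(W,J)$ for which Alice outputs ``equal''. Correctness and the Cauchy--Schwarz inequality give
\[
\sum\min\{p_{00},p_{11}\}\le\sum\sqrt{p_{01}p_{10}}\le\varepsilon .
\]
The other values have total mass at most $\varepsilon$ under $p_{00}$. So $p_{00}$ and $p_{11}$ are at variation distance at least $1-2\varepsilon$.

Now let $M_A=M_B=U$ be a uniform bit. It can be guessed from $(W,J)$ with error at most $\varepsilon$, so $I(U;WJ)\ge1-h(\varepsilon)$ by Fano's inequality. Let $E$ denote the flags and stored states of the passes above. Apply Lemma \ref{lem:erase} to one pass at a time, conditioning on $W$ and on the flag of that pass, and taking the other passes as $R$. This gives $I(U;WE)\ge1-h(\varepsilon)$.

On the other hand, the simulator receives the same bit for inputs $(0,0)$ and $(1,1)$. The two states of $WE$ are therefore within trace distance $2\varepsilon$. The Holevo information of two equiprobable states, in bits, is at most their trace distance \cite{BH}. Thus $1-h(\varepsilon)\le2\varepsilon$, which is false for $\varepsilon\le1/6$ because $h(1/6)<2/3$.
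\end{proof}

If $\cN_A$ is entanglement breaking, no assumption on the users is needed. TP implements every pass on that line by measuring and preparing, and keeps the outcomes as $J$. Alice then communicates with the others only through classical data that TP knows, so \eqref{eq:cut} holds even if she is fully quantum. The variation distance between $p_{00}$ and $p_{11}$ is then at least $1-2\varepsilon$ and at most $2\varepsilon$, which forces $\varepsilon\ge1/4$. The AD, BF and PF rows of Table \ref{tab} are therefore optimal among all QPC protocols on this network.

\section{Conclusion}\label{sec:conc}

We have given SQPC protocols that reveal only the equality bit and remain secure when any one party cheats arbitrarily. For disclosed routing, condition \eqref{eq:crit} describes exactly when such a protocol exists. Under AD, BF and PF noise, classical users tolerate everything that fully quantum users can. Under DC noise, the threshold with disclosed routing is $27.64\%$ per pass, and a secret order raises the tolerance to at least $29.8\%$. Steps KG1--KG6 give the same tolerances for mediated semi-quantum key distribution with an adversarial server.

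Two questions remain open. We have not determined the DC threshold for secret routing, which lies between $29.8\%$ and the entanglement-breaking value $1/3$. Our protocols also require large collective measurements from TP and keep very few frames, so it remains to be seen how closely these thresholds can be approached at a useful rate.

\end{document}
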